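\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\def\Emb{\mathop{\mathrm{Emb}}\nolimits}
\def\osc{\mathop{\mathrm{osc}}\nolimits}
\def\U{\mathbb{U}}
\def\Z{\mathbb{Z}}
\def\gen#1{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{On big Ramsey degrees of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every nontrivial finite group has infinite big Ramsey degree in Hall's universal group. This solves two open problems of Ma\v sulovi\'c and Tolji\'c. We also characterise the countable groups with finite big Ramsey degrees: they are exactly the groups with only finitely many elements of each finite order.
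\end{abstract}

\section{Introduction}

Let $G$ and $K$ be groups. An \emph{embedding} $G\to K$ is an injective homomorphism, and its image is a \emph{copy} of $G$ in $K$. The set of all such embeddings is $\Emb(G,K)$. We write $\Z_n$ for the cyclic group of order $n$ and $\Z_{p^\infty}$ for the Pr\"ufer $p$-group. A group is \emph{locally finite} if its finitely generated subgroups are finite, and \emph{elementary abelian} if it is a direct sum of copies of $\Z_p$ for one prime $p$. \emph{Hall's universal group} $\U$ is the Fra\"{\i}ss\'e limit of the class of finite groups~\cite{PHall}. It is the unique countable locally finite group with the \emph{extension property}: whenever $G\leq E$ are finite groups, every embedding $G\to\U$ extends to an embedding $E\to\U$.

For groups $G$, $K$, $H$ and positive integers $k,\ell$, the symbol $H\longrightarrow(K)^G_{k,\ell}$ means the following:
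\begin{quote}
Whenever $\Emb(G,H)$ is coloured with $k$ colours, there is a copy $K'$ of $K$ in $H$ such that at most $\ell$ colours appear on $\Emb(G,K')$.
\end{quote}
The \emph{big Ramsey degree} of a finite subgroup $G$ of $K$ is the least $\ell$ such that $K\longrightarrow(K)^G_{k,\ell}$ holds for all $k$, and it is infinite if there is no such $\ell$. The group $K$ has \emph{finite big Ramsey degrees} if all its finite subgroups have finite degree. Colouring copies instead of embeddings divides the degree by $|\mathrm{Aut}(G)|$, so it does not affect finiteness (see~\cite{survey}). We call a colouring $\chi\colon\Emb(G,H)\to\omega$ \emph{$K$-persistent} if it attains every value on $\Emb(G,K')$ for every copy $K'$ of $K$ in $H$. Reducing such a colouring modulo $k$ shows that $H\longrightarrow(K)^G_{k,k-1}$ fails for every $k\geq2$.

Big Ramsey degrees go back to the work of Laver and Devlin on the order of the rationals and were named by Kechris, Pestov, and Todorcevic~\cite{KPT}. Most of the theory concerns relational structures~\cite{survey}. Among groups, Hindman's theorem~\cite{Hindman} shows that $\Z_2$ has degree $1$ in the countably infinite elementary abelian $2$-group, while the analogue for vector spaces over larger fields fails, see Laflamme, Nguyen Van Th\'e, Pouzet, and Sauer~\cite{LNPS}. In 2026, Ma\v sulovi\'c and Tolji\'c~\cite{MT} proved that $\U$ does not have finite big Ramsey degrees. They showed that the degree is infinite for every finite group which contains a non-cyclic $p$-group generated by two elements of order $p$. They asked whether some nontrivial finite group, and in particular a cyclic one, has finite degree in $\U$ (Open problem~1 of~\cite{MT}). They also asked for the status of the groups whose Sylow subgroups are all cyclic or generalised quaternion (Open problem~2). We solve both problems, and the answer does not change if $\U$ is placed in a larger countable group:

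\begin{theorem}\label{thm:hall}
Let $G$ be a nontrivial finite group and let $H$ be a countable group containing $\U$. Then there is a $\U$-persistent colouring $\Emb(G,H)\to\omega$ in which the colour of an embedding depends only on its image. In particular, the big Ramsey degree of $G$ in $\U$ is infinite.
\end{theorem}

We then decide the finiteness of big Ramsey degrees for every countable group. No homogeneity or local finiteness is assumed.

\begin{theorem}\label{thm:main}
A countable group $K$ has finite big Ramsey degrees if and only if it has only finitely many elements of each finite order. More precisely:
\begin{enumerate}
\item If $K$ has finitely many elements of each finite order, then the big Ramsey degree of each finite $G\leq K$ is the finite number $|\Emb(G,K)|$.
\item Otherwise there is a $K$-persistent colouring $\Emb(G,K)\to\omega$ for some $G\leq K$ which is either cyclic of prime-power order or isomorphic to $\Z_p\times\Z_p$ for a prime $p$.
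\end{enumerate}
\end{theorem}

Thus a countable group has finite big Ramsey degrees only when there are finitely many objects of each type to colour. Both kinds of witnesses in (2) are needed. The only nontrivial cyclic subgroup of an infinite elementary abelian $2$-group is $\Z_2$, which has degree $1$. On the other hand, the locally dihedral group $\Z_{3^\infty}\rtimes\Z_2$ has infinitely many involutions and contains no $\Z_p\times\Z_p$.

We use two colourings. The first one (Section~\ref{sec:unbounded}) comes from the marriage theorem. It applies when arbitrarily many copies of $G$ generate the same subgroup together with a fixed finite set, and it suffices for Theorem~\ref{thm:hall}. The second one (Section~\ref{sec:osc}) counts oscillations. This method is due to Todorcevic~\cite{Tod}, and it was applied to vector spaces in~\cite{LNPS} and to the atomless Boolean algebra by Barto\v sov\'a et al.~\cite{BA}. We make it work in an arbitrary countable locally finite group by replacing coordinates with coset representatives. In Section~\ref{sec:structure} we use structure theorems for locally finite groups to show that one of the two colourings is always available.

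Both colourings depend on the countability of the ambient group, which leads to the following question.

\begin{problem}
Is there an uncountable group $H$ such that $H\longrightarrow(\U)^{\Z_2}_{2,1}$?
\end{problem}

\section{Unbounded subgroups}\label{sec:unbounded}

\begin{definition}[Unbounded group]
Let $G$ and $K$ be groups and let $B$ be a finite subset of $K$. Copies $G'$ and $G''$ of $G$ in $K$ are \emph{$B$-equivalent} if $\gen{B,G'}=\gen{B,G''}$. We say that $G$ is \emph{unbounded} in $K$ if there is a finite $B\subseteq K$ such that, for every $n\in\omega$, some $B$-equivalence class has at least $n$ members. Otherwise $G$ is \emph{bounded} in $K$.
\end{definition}

The property depends only on the isomorphism types of $G$ and $K$. If $K\leq H$ and $B\subseteq K$, then every $B$-equivalence class of $K$ is also a whole $B$-equivalence class of $H$. Indeed, a copy which is $B$-equivalent to $G'\leq K$ lies in $\gen{B,G'}\leq K$. In particular, if $G$ is unbounded in $K$ then it is unbounded in $H$.

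We use the marriage theorem in the form proved by M.~Hall~\cite{MHall}: an indexed family of finite sets has a system of distinct representatives provided that, for every $n$, any $n$ of its members have at least $n$ elements in their union.

\begin{lemma}\label{lem:sdr}
For every $j\in\omega$ let $\mathcal P_j$ be a family of pairwise disjoint sets of size $2^{j+1}$. Then there is an injective function $s$ on $\{(j,P):j\in\omega,\ P\in\mathcal P_j\}$ such that $s(j,P)\in P$ for all $(j,P)$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of pairs $(j,P)$, and let $X$ be the union of the sets $P$ occurring in them. For each $j$, a point of $X$ lies in at most one member of $\mathcal P_j$. Hence
\[
|S|=\sum_{(j,P)\in S}\ \sum_{x\in P}2^{-j-1}\leq\sum_{x\in X}\ \sum_{j\in\omega}2^{-j-1}=|X|,
\]
and the marriage theorem applies.
\end{proof}

\begin{proposition}\label{prop:unbounded}
Let $H$ be a countable group and let $G$ be a group. The copies of $G$ in $H$ can be coloured by $\omega$ so that every subgroup $K\leq H$ in which $G$ is unbounded contains copies of $G$ of all colours.
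\end{proposition}

\begin{proof}
Enumerate as $(B_j,c_j)$, $j\in\omega$, all pairs consisting of a finite subset of $H$ and a natural number. From every $B_j$-equivalence class of copies of $G$ in $H$ with at least $2^{j+1}$ members choose one subset of size $2^{j+1}$. Let $\mathcal P_j$ be the family of the chosen subsets, and let $s$ be given by Lemma~\ref{lem:sdr}. Give the copy $s(j,P)$ the colour $c_j$, which is unambiguous because $s$ is injective. Give all remaining copies the colour $0$.

Suppose that $B\subseteq K$ witnesses that $G$ is unbounded in $K\leq H$, and let $c\in\omega$. Find $j$ with $(B_j,c_j)=(B,c)$. Some $B$-equivalence class of $K$ has at least $2^{j+1}$ members. It is also a class of $H$, so it includes some $P\in\mathcal P_j$. Then $s(j,P)$ is a copy of $G$ in $K$ of colour $c$.
\end{proof}

If we colour each embedding by the colour of its image, we obtain a colouring of $\Emb(G,H)$ which is $K$-persistent for every $K$ in which $G$ is unbounded.

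\begin{proof}[Proof of Theorem~\ref{thm:hall}]
By Proposition~\ref{prop:unbounded} it is enough to show that $G$ is unbounded in $\U$. We may assume that $G\leq\U$, and we take $B=G$.

Let $q$ be a prime not dividing $|G|$. By Maschke's theorem, the regular $\mathbb F_qG$-module is a direct sum of irreducible modules. Since $G\neq1$, it acts nontrivially on one of them, say $M$. Put $E=M\rtimes G$. By the extension property we may regard $E$ as a subgroup of $\U$ which contains our fixed copy of $G$.

The centraliser $C_M(G)$ is a proper submodule of $M$, so it is trivial. If $m\in M$ normalises $G$, then $[G,m]\subseteq G\cap M=1$, and so $m=1$. Therefore the conjugates $G^m$, $m\in M$, are pairwise distinct. A subgroup $L$ with $G\leq L\leq E$ equals $(L\cap M)G$, where $L\cap M$ is a submodule. Hence $L=G$ or $L=E$. It follows that $\gen{G,G^m}=E$ for every $m\in M\setminus\{1\}$.

We have found $|M|-1\geq q-1$ pairwise $B$-equivalent copies of $G$. The prime $q$ can be arbitrarily large, while $B$ stays fixed.
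\end{proof}

\section{Persistent colouring of $\Z_p\times\Z_p$}\label{sec:osc}

Every finite group is bounded in an elementary abelian group, so these groups need a different colouring. It must also be defined on the whole ambient group, which need not be abelian.

\begin{proposition}\label{prop:osc}
Let $H$ be a countable locally finite group and let $p$ be a prime. There is a colouring $\chi\colon\Emb(\Z_p\times\Z_p,H)\to\omega$ which attains every value on $\Emb(\Z_p\times\Z_p,V)$ for every infinite elementary abelian $p$-subgroup $V\leq H$.
\end{proposition}

Fix finite subgroups $1=H_0\leq H_1\leq\cdots$ with union $H$. For $n\geq1$ fix a set $S_n\ni1$ of representatives of the left cosets $gH_{n-1}$ in $H_n$.

\begin{definition}[Digits]
For $x\in H$, the \emph{digits} of $x$ are the unique elements $x(n)\in S_n$, $n\geq1$, all but finitely many equal to $1$, such that $x=\cdots x(3)x(2)x(1)$. We put $x|_n=x(n)\cdots x(1)\in H_n$ and $x|_0=1$.
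\end{definition}

The first $n$ digits of $x$ and $x|_n$ agree, and an element of $H_n$ is determined by its first $n$ digits. If $a\in H_n$, then $xa=\cdots x(n+2)x(n+1)\cdot(x|_n\,a)$ with $x|_n\,a\in H_n$. Therefore
\begin{equation}\label{eq:digits}
(xa)|_n=x|_n\,a\qquad\text{and}\qquad(xa)(m)=x(m)\ \text{ for all }m>n.
\end{equation}

\begin{definition}[Oscillation]
Given $x,y\in H$, form a finite word as follows. For $n=1,2,\ldots$ in turn,
\begin{enumerate}
\item write the letter $\mathsf X$ if $x(n)\neq y(n)=(xy)(n)$,
\item write the letter $\mathsf Y$ if $y(n)\neq x(n)=(xy)(n)$, and
\item write nothing otherwise.
\end{enumerate}
Let $\osc(x,y)$ be the number of maximal blocks of equal consecutive letters in this word.
\end{definition}

We use the finite unions form of Hindman's theorem~\cite{Hindman}: for every finite colouring of the nonempty finite subsets of a countably infinite set, there are pairwise disjoint nonempty finite sets $F_1,F_2,\ldots$ all of whose nonempty finite unions have the same colour. For commuting elements $a_1,a_2,\ldots$ and a finite set $I$ of indices we write $a_I=\prod_{j\in I}a_j$, with $a_\emptyset=1$.

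\begin{lemma}\label{lem:hindman}
Let $V\leq H$ be an infinite elementary abelian $p$-subgroup. There are linearly independent elements $a_1,a_2,\ldots\in V$, integers $0=m_0<m_1<\cdots$, and elements $\gamma_i\in H_{m_i}$ such that
\begin{enumerate}
\item $a_i\in H_{m_i}$ for all $i\geq1$, and
\item $a_I|_{m_i}=\gamma_i$ for all $i\geq0$ and all nonempty finite $I\subseteq\{i+1,i+2,\ldots\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct infinite sequences $\mathbf b^0,\mathbf b^1,\ldots$ in $V$. Let $\mathbf b^0$ be any linearly independent sequence, and put $m_0=0$ and $\gamma_0=1$. Suppose that $\mathbf b^{i-1}=(b_1,b_2,\ldots)$ is given. Put $a_i=b_1$ and choose $m_i>m_{i-1}$ with $a_i\in H_{m_i}$. Colour each nonempty finite $F\subseteq\{2,3,\ldots\}$ by $b_F|_{m_i}$, an element of the finite set $H_{m_i}$. Let $F_1,F_2,\ldots$ be given by Hindman's theorem, let $\gamma_i$ be the colour of their unions, and put $\mathbf b^i=(b_{F_1},b_{F_2},\ldots)$.

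For every $i$, the elements $a_{i+1},a_{i+2},\ldots$ are products over pairwise disjoint nonempty sets of terms of $\mathbf b^i$. This gives (2), and for $i=0$ it gives linear independence.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $V\leq H$ be an infinite elementary abelian $p$-subgroup and let $k\geq1$. Then $\osc$ attains $k$ consecutive values on linearly independent pairs $x,y\in V$.
\end{lemma}

\begin{proof}
Take $a_i$, $m_i$, $\gamma_i$ from Lemma~\ref{lem:hindman}. Given a partition $\{1,\ldots,k\}=I\cup J$ with $k\in I$ and $J$ possibly empty, put
\[
x=a_{k+1}a_I,\qquad y=a_{k+2}a_J,\qquad z=xy=a_{k+1}a_{k+2}a_{\{1,\ldots,k\}}.
\]
The elements $x$ and $y$ are linearly independent. We compute their word.

Fix $1\leq i\leq k$ and put $W_i=\{n:m_{i-1}<n\leq m_i\}$. Every $u\in\{x,y,z\}$ has the form $u=u'a_i^{\varepsilon}u''$. Here $u'$ is a nonempty product of distinct elements $a_j$ with $j>i$, the exponent $\varepsilon$ is $0$ or $1$, and $u''\in H_{m_{i-1}}$. By~\eqref{eq:digits}, the digits of $u$ in $W_i$ are those of $u'a_i^\varepsilon$, and $(u'a_i^\varepsilon)|_{m_i}=\gamma_ia_i^\varepsilon$. So in $W_i$ the element $u$ has the digits of $\gamma_ia_i^\varepsilon$.

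The elements $\gamma_i=a_{i+1}|_{m_i}$ and $\gamma_ia_i=(a_{i+1}a_i)|_{m_i}$ of $H_{m_i}$ are distinct. By Lemma~\ref{lem:hindman}(2), both have the same first $m_{i-1}$ digits as $\gamma_{i-1}$. Hence they differ in at least one digit in $W_i$.

If $i\in I$, then $\varepsilon=1$ for $x$ and $z$, and $\varepsilon=0$ for $y$. In this case $W_i$ contributes a nonempty block of letters $\mathsf Y$. Symmetrically, if $i\in J$, then $W_i$ contributes a nonempty block of letters $\mathsf X$. Above $m_k$, by~\eqref{eq:digits}, the digits of $x$, $y$, $z$ are those of $a_{k+1}$, $a_{k+2}$, $a_{k+1}a_{k+2}$, respectively. These positions thus contribute a word which does not depend on the partition.

Let $r$ be the number of maximal intervals of $\{1,\ldots,k\}$ contained in $I$ or in $J$. Since $k\in I$, the last letter contributed by $W_k$ is always $\mathsf Y$. Therefore $\osc(x,y)=r+c$, where $c$ does not depend on the partition. Every $r\in\{1,\ldots,k\}$ occurs for a suitable partition.
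\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Fix generators $g_1,g_2$ of $\Z_p\times\Z_p$. Let $\chi(e)$ be the largest $j$ such that $2^j$ divides $\osc(e(g_1),e(g_2))+1$. Among any $2^{j+1}$ consecutive positive integers there is one which is divisible by $2^j$ and not by $2^{j+1}$. By Lemma~\ref{lem:interval}, $\chi$ attains the value $j$ on $\Emb(\Z_p\times\Z_p,V)$.
\end{proof}

\section{Groups without infinite elementary abelian subgroups}\label{sec:structure}

To prove Theorem~\ref{thm:main} we need to understand the groups to which neither colouring applies.

\begin{proposition}\label{prop:structure}
Let $T$ be a locally finite group with no infinite elementary abelian subgroup, let $p$ be a prime, and let $k\geq1$. If $\Z_{p^k}$ is bounded in $T$, then $T$ has only finitely many elements of order $p^k$.
\end{proposition}

A group is \emph{\v Cernikov} if it has a normal subgroup of finite index which is a direct product of finitely many Pr\"ufer groups. Quotients and finite extensions of \v Cernikov groups are \v Cernikov. For a prime $q$, a \emph{$q'$-group} is a periodic group with no element of order $q$, and $O_{q'}(T)$ is the largest normal $q'$-subgroup of $T$. We use the following three known results, see the monographs~\cite{KW,Dixon}.

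\begin{theorem}\label{thm:known}
Let $T$ be a locally finite group and let $q$ be a prime.
\begin{enumerate}
\item \textup{(\v Cernikov, Blackburn)} If $T$ is a $q$-group with no infinite elementary abelian subgroup, then $T$ is \v Cernikov.
\item \textup{(Belyaev~\cite{Belyaev})} If for every prime $r$ all $r$-subgroups of $T$ are \v Cernikov, then $T$ has a locally soluble subgroup of finite index.
\item \textup{(Kargapolov)} If $T$ is locally soluble and all its $q$-subgroups are \v Cernikov, then $T/O_{q'}(T)$ is \v Cernikov.
\end{enumerate}
\end{theorem}

They are needed only for the next lemma.

\begin{lemma}\label{lem:series}
Let $T$ be a locally finite group with no infinite elementary abelian subgroup. For every prime $q$ there are normal subgroups $N_q\leq D_q$ of $T$ and $r_q\in\omega$ such that $N_q$ is a $q'$-group, $D_q/N_q\cong(\Z_{q^\infty})^{r_q}$, and $T/D_q$ is finite.
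\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(1) and (2), $T$ has a locally soluble subgroup $S$ of finite index. Passing to its core, we may assume that $S$ is normal. Then $O_{q'}(S)$ is normal in $T$, and $T/O_{q'}(S)$ is \v Cernikov by (3). Put $N_q=O_{q'}(T)$. This group contains $O_{q'}(S)$, so $T/N_q$ is \v Cernikov. Let $D_q/N_q$ be a normal subgroup of finite index which is a product of finitely many Pr\"ufer groups. Its primary components are normal in $T/N_q$. By the maximality of $N_q$, only the $q$-component can be nontrivial.
\end{proof}

We write $x^a=a^{-1}xa$ and $[x,a]=x^{-1}x^a$. If $x$ normalises an abelian group $A$, then $a\mapsto[x,a]$ is an endomorphism of $A$ with kernel $C_A(x)$.

\begin{lemma}\label{lem:action}
Let $T$ be a locally finite group in which $\Z_{p^k}$ is bounded, and let $x\in T$ have order $p^k$. There is an integer $M$ with the following properties.
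\begin{enumerate}
\item If $x$ normalises an abelian subgroup $A\leq T$, then $[x,a]$ has order at most $M$ for every $a\in A$.
\item If $q>M$ is a prime different from $p$, then $x$ centralises every finite $q$-subgroup of $T$ which it normalises.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\{x\}$-equivalence classes of copies of $\Z_{p^k}$ have bounded size, and each copy has $p^k$ elements. So there is $M_0$ such that, for every subgroup $E\leq T$, at most $M_0$ conjugates $y$ of $x$ satisfy $\gen{x,y}=E$.

For (1), let $u=[x,a]$ have order $m$. For $1\leq j\leq m$ coprime to $m$, the conjugates $x^{a^j}=xu^j$ are distinct, and each of them generates $\gen{x,u}$ together with $x$. Thus Euler's function satisfies $\varphi(m)\leq M_0$. This bounds $m$ in terms of $M_0$.

For (2), let $q\neq p$ be a prime, and suppose that $x$ normalises but does not centralise some finite $q$-subgroup $Q$. Take $Q$ minimal with this property. Let $u\in Q\setminus C_Q(x)$, and put $v=[x,u]\in Q\setminus\{1\}$ and $y=x^u=xv$. The subgroup $Q_1=Q\cap\gen{x,y}$ contains $v$ and is normalised by $x$. If $Q_1\neq Q$, then $x$ commutes with $v$ by minimality. The order of $y=xv$ is then divisible by $q$, which is impossible for a conjugate of $x$. Hence $Q_1=Q$ and $\gen{x,y}=\gen{x}Q$. There are $|Q:C_Q(x)|-1\geq q-1$ such conjugates $y$, so $q\leq M_0+1$.
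\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Take $N_q$, $D_q$, $r_q$ from Lemma~\ref{lem:series}, and denote images in $T/N_p$ by bars. Let $x\in T$ have order $p^k$, and let $M$ be given by Lemma~\ref{lem:action}. Since $T/D_p$ is finite, it suffices to show that the coset $xD_p$ contains only finitely many elements of order $p^k$.

\smallskip
\emph{Step 1: $\bar x$ centralises $\bar D_p$.}
Let $d\in D_p$. The group $\gen{\bar x,\bar d}$ is a finite $p$-group, because $\bar x$ is a $p$-element and $\bar D_p$ is a normal $p$-subgroup. The finite group $\gen{x,d}$ maps onto it with a kernel of order prime to $p$. So a Sylow $p$-subgroup $P$ of $\gen{x,d}$ containing $x$ maps isomorphically onto $\gen{\bar x,\bar d}$. The subgroup $A=P\cap D_p$ embeds into $\bar D_p$, so it is abelian. It is normalised by $x$, and its image contains $\bar d$. By Lemma~\ref{lem:action}(1), $[\bar x,\bar d]$ has order at most $M$.

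Thus the endomorphism $\bar d\mapsto[\bar x,\bar d]$ of the divisible group $\bar D_p$ has an image of finite exponent. This image is also divisible, so it is trivial.

\smallskip
\emph{Step 2: $x$ has finitely many conjugates under $N_p$.}
Let $q\neq p$ be a prime and let $Q$ be a finite $q$-subgroup normalised by $x$. If $q>M$, then $C_Q(x)=Q$ by Lemma~\ref{lem:action}(2). If $q\leq M$, consider $A=Q\cap D_q$. It is normalised by $x$, and $|Q:A|\leq|T:D_q|$. Since $A\cap N_q=1$, it embeds into $(\Z_{q^\infty})^{r_q}$. Hence it is abelian and has at most $M^{r_q}$ elements of order at most $M$. By Lemma~\ref{lem:action}(1) we get $|A:C_A(x)|\leq M^{r_q}$, and so
\[
|Q:C_Q(x)|\leq\beta_q,\qquad\text{where }\beta_q=|T:D_q|\,M^{r_q}.
\]

Now let $F$ be a finite subgroup of $N_p$ normalised by $x$, and let $q$ be a prime dividing $|F|$. The number of Sylow $q$-subgroups of $F$ divides $|F|$, so it is prime to $p$. Hence the $p$-group $\gen x$ normalises one of them, say $Q$. The $q$-part of $|F:C_F(x)|$ is at most $|Q:C_Q(x)|$. Consequently,
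\[
|F:C_F(x)|\leq\prod_{q\leq M,\ q\neq p}\beta_q,
\]
where $q$ ranges over primes. This bound does not depend on $F$. Every finite subset $Y$ of $N_p$ lies in such a subgroup, namely $F=N_p\cap\gen{x,Y}$. So the same number bounds the number of conjugates of $x$ under $N_p$.

\smallskip
\emph{Step 3: counting.}
Let $y\in xN_p$ have order $p^k$, and put $F=N_p\cap\gen{x,y}$. Then $\gen{x,y}=F\gen x$, and both $\gen x$ and $\gen y$ are Sylow $p$-subgroups of this group. Hence $y^u\in\gen x$ for some $u\in F$. Also $y^u\in xF$, and $\gen x\cap xF=\{x\}$, so $y^u=x$. By Step~2, the coset $xN_p$ contains finitely many elements of order $p^k$. As $x$ was an arbitrary element of order $p^k$, the same holds for every coset of $N_p$.

Finally, let $y\in xD_p$ have order $p^k$, and write $\bar y=\bar x\bar d$ with $\bar d\in\bar D_p$. By Step~1 we have $\bar d^{\,p^k}=1$, which leaves at most $p^{kr_p}$ possibilities for $\bar d$. So all such $y$ lie in finitely many cosets of $N_p$, and there are finitely many of them.
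\end{proof}

The last ingredient is Dietzmann's lemma~\cite[14.5.7]{Robinson}: a finite subset of a group which consists of elements of finite order and is closed under conjugation generates a finite subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ has finitely many elements of each finite order, and let $G\leq K$ be finite. Then $\Emb(G,K)$ is finite. Composition with an embedding $K\to K$ maps this set injectively into itself, and hence onto itself. So the big Ramsey degree of $G$ equals $|\Emb(G,K)|$, which proves (1).

For (2), note that an element of finite order $n$ is the product of its primary parts, whose orders are prime powers dividing $n$. Hence a group with finitely many elements of each prime-power order has finitely many elements of each finite order. So in case (2) there is a prime power $p^k>1$ such that $K$ has infinitely many elements of order $p^k$.

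If some cyclic group of prime-power order is unbounded in $K$, we are done by Proposition~\ref{prop:unbounded}. Assume that all of them are bounded in $K$. Let $L=\gen B$ for a finite set $B\subseteq K$. Any two isomorphic subgroups of $L$ are $B$-equivalent. Therefore $L$ has finitely many elements of each prime-power order, and so of each finite order. If $B$ consists of elements of finite order, it follows that they have finitely many conjugates in $L$, and $L$ is finite by Dietzmann's lemma. Thus the elements of finite order of $K$ form a locally finite subgroup $T$.

The group $\Z_{p^k}$ is bounded in $T$, and $T$ has infinitely many elements of order $p^k$. By Proposition~\ref{prop:structure}, $T$ contains an infinite elementary abelian $q$-subgroup $V$ for some prime $q$. Put $G=\Z_q\times\Z_q$. Proposition~\ref{prop:osc} applied to $T$ gives a colouring $\chi$ of $\Emb(G,T)=\Emb(G,K)$. For every embedding $f\colon K\to K$, the image $f[V]$ is an infinite elementary abelian $q$-subgroup of $T$. Hence $\chi$ attains all values on $\Emb(G,f[V])\subseteq\Emb(G,f[K])$, that is, $\chi$ is $K$-persistent.
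\end{proof}

\end{document}
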